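\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Vector and axial-vector mesons in a pion gas to order $T^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vector and axial-vector correlators of massless QCD are obtained through order
$T^6$, one order in $T^2$ beyond the result of Eletsky and Ioffe. All
multi-pion effects reduce to a single mixing coefficient $\epsilon_T$. For $N$
flavors it is fixed by the quark condensate,
$1-2\epsilon_T=(\langle\bar qq\rangle_T/\langle\bar qq\rangle_0)^{2N^2/(N^2-1)}$.
The pole of an isolated $\rho$-meson at rest is also found through order $T^6$,
including the two-pion term in closed form. Its squared mass contains the
universal term $(8\pi^2/21)(T^6/f_\pi^4)\ln(m_\rho/T)$. In the massive
Yang-Mills lagrangian the mixing holds, and the $T^2$ mass shift vanishes, for
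all values of the non-minimal couplings.
\end{abstract}

\maketitle

\section{Introduction}

The quark condensate of QCD decreases as hadronic matter is heated. In the
chiral limit its low temperature expansion is known to three loops, that is,
through order $T^6$ \cite{GaL,GeL}. Dilepton spectra probe a different
quantity, the correlator of vector currents. One would like to know this
correlator, and the position of its $\rho$-meson pole, as accurately as the
condensate, and to know how the two are related. A recent review is
Ref.~\cite{review}.

Dey, Eletsky and Ioffe \cite{DEI} showed that at order $T^2$ the vector and
axial-vector correlators mix, with coefficient $\epsilon=T^2/6f_\pi^2$, and
that no pole moves. Song \cite{Song} recovered this from the massive Yang-Mills
lagrangian for one choice of couplings. He reported that it fails when a further
non-minimal term is added. Later studies of the mixing in effective lagrangians
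include Refs.~\cite{models}.

The highest-order general result known to us is that of Eletsky and Ioffe
\cite{EI}. At order $T^4$ the coefficient becomes $\epsilon-\epsilon^2/2$, and
there is a new term from forward scattering on one pion, which shifts the
masses. Shifts of this order were computed in a gauged sigma model by Pisarski
\cite{Pisarski}. Other related work includes the two-loop axial correlator at
soft momenta \cite{Toublan}, the expansion in the pion density \cite{SYZ}, and
the link between mixing and the condensate through the pion scalar density
\cite{Chanfray}.

In this paper both the mixing and the mass are carried to order $T^6$. In
section II we show that the correlators are still determined by vacuum and
one-pion matrix elements, and that the three-loop mixing coefficient is given by
a power of the condensate. Symmetry alone cannot extend this statement to order
$T^8$. In section III we obtain the $\rho$-meson pole. We then apply the result
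to the massive Yang-Mills lagrangian and show that the failure reported in
Ref.~\cite{Song} is only apparent.

The quarks are massless throughout. The derivations hold order by order in the
chiral effective theory with dimensional regularization. The symbol $O(T^k)$
allows for powers of $\ln T$.

\section{Mixing of the correlators to order $T^6$}

Consider $N\ge2$ flavors with $SU(N)_L\times SU(N)_R$ broken to $SU(N)_V$, so
that there are $d=N^2-1$ pions. For $J=V,A$ we define
\begin{equation}
\Pi^J_{\mu\nu}(q;T)=\frac1d\sum_a\int d^4x\,e^{iqx}
\langle J^a_\mu(x)J^a_\nu(0)\rangle_T
\end{equation}
at a fixed euclidean momentum with $|q|\gg T$. Let ${\cal T}^J_{\mu\nu}(p,q)$
be the same expression with the thermal average replaced by the connected
forward matrix element in a pion of momentum $p$, summed over the $d$ pions. We
write
\begin{equation}
\int_p=\int\frac{d^3p}{(2\pi)^3\,2\omega}\,n(\omega),\qquad
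n(\omega)=\frac1{e^{\omega/T}-1},\qquad \omega=|\vec p\,|.
\end{equation}

The pions are described by $U=u^2=\exp(2i\phi^at^a)$ with
$\tr t^at^b=\delta^{ab}/2$. The covariant objects are \cite{CCWZ}
\begin{equation}
2ie^a_\alpha t^a=u^\dagger(\partial_\alpha U)u^\dagger,\qquad
\Gamma_\alpha=\frac i2(u^\dagger\partial_\alpha u+u\partial_\alpha u^\dagger),
\qquad \nabla_\alpha=\partial_\alpha-i\Gamma_\alpha .
\end{equation}
Explicitly $e_\alpha=(\sin\Phi/\Phi)\,\partial_\alpha\phi$, where $\Phi$ is
$\phi^at^a$ in the adjoint representation. The euclidean lagrangian is
\begin{equation}
{\cal L}=\frac{f_\pi^2}2e^a_\alpha e^a_\alpha+\cdots
=\frac{f_\pi^2}2(\partial\phi)^2
-\frac{f_\pi^2}6f^{abe}f^{cde}\phi^a\partial_\alpha\phi^b\,
\phi^c\partial_\alpha\phi^d+\cdots .
\label{L}
\end{equation}
A local monomial with $k$ derivatives and $j$ pion fields has a thermal average
of order $T^{k+j}$. Each insertion of the quartic vertex shown in (\ref{L})
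costs a factor $T^2$. Every other vertex, including the Wess-Zumino-Witten term,
costs at least $T^4$.

The free contractions at one point are
\begin{equation}
\langle\phi^a\phi^b\rangle=\delta^{ab}\tau,\qquad
\langle\phi^a\partial_\alpha\phi^b\rangle=0,\qquad
\langle\partial_\alpha\phi^a\partial_\beta\phi^b\rangle
=\delta^{ab}\theta_{\alpha\beta},
\label{wick}
\end{equation}
where $\tau=T^2/12f_\pi^2$, and $\theta_{\alpha\beta}$ is traceless and of order
$T^4$. Since $\langle\Phi^2\rangle=N\tau$, the tadpole of the quartic vertex
multiplies the propagator by $1+N\tau/3$. Hence in the interacting gas
\begin{equation}
\langle\phi^a\phi^b\rangle_T=\delta^{ab}w,\qquad
w=\tau+\frac N3\tau^2+O(T^6).
\label{w}
\end{equation}
In the average of $e_\alpha e_\beta$ the two factors $\sin\Phi/\Phi$ supply
$1-N\tau/3$. This cancels the tadpole, and no $T^6$ term is left:
\begin{equation}
\langle e^a_\alpha e^b_\beta\rangle_T=\delta^{ab}\theta_{\alpha\beta}+O(T^8).
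\label{ee}
\end{equation}

For $|q|\gg T$ the product of currents can be expanded in local operators of the
soft pion field. This is the usual large-momentum expansion \cite{Smirnov}. Its
coefficients depend on $q$ but not on $T$, and they contain all heavy hadrons
and all hard pions. We will not need their values.

With $V=R+L$ and $A=R-L$, the sum $V^aV^a+A^aA^a$ is a chiral singlet. The
difference $V^aV^a-A^aA^a=2(L^aR^a+R^aL^a)$ is the trace of an (adjoint,
adjoint) multiplet. We therefore consider the trace of a general multiplet
$(r,\bar r)$, where $r$ is irreducible with dimension $d_r$ and Casimir $C_r$.
Any local pion operator in this multiplet can be written as $r(u)Kr(u)$, where
the matrix $K$ is an $SU(N)_V$-covariant polynomial in the factors
$\nabla\cdots\nabla e$ \cite{CCWZ}. The operators that occur are thus
\begin{equation}
O[K]=\frac1{d_r}\tr[r(U)K].
\end{equation}
We set $R_r(T)=\langle O[1]\rangle_T$.

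Two kinds of operators have neither a thermal average nor a flavor-summed
forward matrix element. The first kind are total derivatives. The second have an
odd number of derivatives: the reflection $x\to-x$ is a rotation that preserves
the thermal circle, and the summed matrix element is even in $p$. Now
\begin{equation}
\partial_\alpha O[K]=O\bigl[\nabla_\alpha K+i\{e^a_\alpha t^a_r,K\}\bigr].
\end{equation}
So a $K$ with a single factor either has one derivative and drops out, or can be
traded for a $K$ with two factors. Four cases remain.

(i) If $K$ has no factor, it is a multiple of the unit matrix by Schur's lemma.
The thermal average is then $R_r$ times the vacuum value. This is the only
operator with a vacuum value. Its one-pion matrix element is independent of $p$,
while those of all other operators vanish at $p=0$.

(ii) Let $K=K^{ab}e^a_\alpha e^b_\beta$, and put
$h^{ab}(\phi)=\tr[r(U)K^{ab}]/d_r$. Covariance gives $h^{ab}(0)=c\,\delta^{ab}$
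and, by Schur's lemma, $\sum_aK^{aa}=c\,d\,{\bf 1}$. By (\ref{ee}) the term
$h^{ab}(0)$ contributes $c\,d\,\theta_{\alpha\beta}+O(T^8)$. The term linear in
$\phi$ needs a vertex with an odd number of pions and is of higher order. The
quadratic term is already of order $T^6$, so it is evaluated with (\ref{wick}).
As $\phi$ does not contract with $\partial\phi$, it gives
$\theta_{\alpha\beta}\sum_a\langle h^{aa}(\phi)-h^{aa}(0)\rangle
=c\,d\,\theta_{\alpha\beta}(R_r-1)$. The total is
\begin{equation}
\langle O[K]\rangle_T=R_r\,c\,d\,\theta_{\alpha\beta}+O(T^8).
\end{equation}
Here $c\,d\,\theta_{\alpha\beta}=\int_p\sum_b\langle\pi^b|O[K]|\pi^b\rangle$.
The tree value of this matrix element is exact, because its loop corrections
depend only on $p^2=0$ and have no scale.

(iii) If $K$ has two factors and four derivatives, the average starts at order
$T^6$ with the same one-pion integral. Multiplying it by $R_r=1+O(T^2)$ changes
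it only at order $T^8$.

(iv) Every other $K$ has either two factors and at least six derivatives, or at
least three factors and at least four derivatives. Its thermal average and its
one-pion integral are both $O(T^8)$.

Adding the four cases, we find for any operator $O$ of this symmetry type
\begin{equation}
\langle O\rangle_T=R_r(T)\left\{\langle O\rangle_0+\int_p\sum_b
\Bigl[\langle\pi^b(p)|O|\pi^b(p)\rangle-(p\to0)\Bigr]\right\}+O(T^8).
\label{fact}
\end{equation}
For a local Lorentz scalar the integrand vanishes. In particular
\begin{equation}
\chi(T)\equiv\frac{\langle\bar qq\rangle_T}{\langle\bar qq\rangle_0}
=R_{\rm fund}(T)+O(T^8).
\label{chi}
\end{equation}

It remains to find $R_r$, which depends only on the moments of $\phi(0)$. The
odd moments vanish by parity. The sixth moment is of order $T^6$, and at that
order it is given by free contractions. Higher moments are $O(T^8)$. The
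connected part of the fourth moment starts at order $T^6$, with the graph in
which the four fields at the origin are joined to one quartic vertex. All four
propagators then have the same end points, so the flavor tensor
$f^{abe}f^{cde}$ is totally symmetrized and the graph vanishes.

Through order $T^6$ the variable $\phi(0)$ is therefore gaussian with variance
$w$. All other three-loop graphs, and the four-derivative couplings, enter only
through $w$, which does not depend on $r$. The gaussian average is done in
appendix A and gives
\begin{equation}
\ln R_r=-C_r\left(2w+\frac N3w^2+\frac{N^2}9w^3\right)+O(T^8).
\label{casimir}
\end{equation}
We can now eliminate $w$ by means of (\ref{chi}):
\begin{equation}
R_r=\chi^{\,C_r/C_{\rm fund}}+O(T^8),\qquad C_{\rm fund}=\frac{N^2-1}{2N}.
\label{power}
\end{equation}

We apply (\ref{fact}) to $\Pi^V+\Pi^A$ with $C_r=0$, and to $\Pi^V-\Pi^A$ with
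$C_r=N$. In terms of
\begin{equation}
\hat\Pi^J_{\mu\nu}(q;T)=\Pi^J_{\mu\nu}(q;0)
+\int_p\bigl[{\cal T}^J_{\mu\nu}(p,q)-{\cal T}^J_{\mu\nu}(0,q)\bigr]
\label{hat}
\end{equation}
the result is
\begin{equation}
\boxed{
\begin{aligned}
\Pi^{V,A}_{\mu\nu}(q;T)&=(1-\epsilon_T)\,\hat\Pi^{V,A}_{\mu\nu}
+\epsilon_T\,\hat\Pi^{A,V}_{\mu\nu}+O(T^8),\\
1-2\epsilon_T&=\chi(T)^{2N^2/(N^2-1)} .
\end{aligned}}
\label{main}
\end{equation}
The integral in (\ref{hat}) has a $T^4$ term and a $T^6$ term. They come from
the parts of ${\cal T}^J$ that are quadratic and quartic in $p$.

As a check, (\ref{w}) and (\ref{casimir}) give
\begin{equation}
\chi=1-\frac{N^2-1}N\tau-\frac{N^2-1}{2N^2}\tau^2+O(T^6),
\end{equation}
which is the known two-loop condensate \cite{GaL}. For $N=2$, Gerber and
Leutwyler \cite{GeL} found
\begin{equation}
\chi=1-\frac{T^2}{8f_\pi^2}-\frac{T^4}{384f_\pi^4}
-\frac{T^6}{288f_\pi^6}\ln\frac{\Lambda_q}T+O(T^8),
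\end{equation}
where $\Lambda_q$ is fixed by $\pi\pi$ scattering. Raising this to the power
$8/3$, with $\epsilon=T^2/6f_\pi^2$, we get
\begin{equation}
\epsilon_T=\epsilon-\frac{\epsilon^2}2
+\epsilon^3\left(\ln\frac{\Lambda_q}T-\frac5{96}\right)+O(T^8).
\label{eps}
\end{equation}
The first two terms are those of Refs.~\cite{DEI,EI}. The third contains no new
constant.

Two consequences need no one-pion input. First, take the trace over $\mu\nu$ and
average each expansion coefficient over the four-dimensional directions of $q$.
Positive powers of $p\cdot q$ average to zero because $p^2=0$. For $N=2$ the
averaged correlators then obey, up to $O(T^8)$,
\begin{equation}
(\bar\Pi^V+\bar\Pi^A)_T=(\bar\Pi^V+\bar\Pi^A)_0,\qquad
(\bar\Pi^V-\bar\Pi^A)_T=\chi^{8/3}\,(\bar\Pi^V-\bar\Pi^A)_0 .
\end{equation}
Second, the scalar four-quark condensates in the operator product expansion of
$\Pi^V-\Pi^A$ scale as $\chi^{8/3}$ to the same accuracy. Vacuum factorization
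would give $\chi^2$.

At order $T^8$ the operator $(e^a_\alpha e^a_\beta)(e^b_\alpha e^b_\beta)$
enters, with a coefficient that the symmetry leaves free. It has no vacuum or
one-pion matrix element, but its thermal average is
$d(d+1)\theta_{\alpha\beta}\theta_{\alpha\beta}\ne0$. Thus $T^6$ is the last
order at which chiral symmetry fixes the correlators from the data in
(\ref{main}).

\section{The $\rho$-meson pole to order $T^6$}

Near a pole at $q_0=m$, the expansion of section II proceeds in powers of
$T/(q_0-m)$. The mass shift therefore requires a separate calculation on the
mass shell.

We take $N=2$ and a $\rho$-meson at rest with vacuum mass $m$, and we make two
assumptions. The first is that the $\rho$ is narrow. Its decay into hard pions
is then a short-distance process, which only makes $m$ and the contact couplings
complex \cite{unstable}. The second is that the $\rho$ is isolated, meaning that
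$T$ is small compared with its distance from any resonance reached by emitting
or absorbing one pion. In the $\pi\rho a_1$ system of Ref.~\cite{Song} this
means $T\ll m_a-m$. In QCD the nearby $\omega$-meson makes the condition more
restrictive.

$G$-parity forbids $\rho\rho$ vertices with an odd number of pions. Near the
mass shell the most general lagrangian is then, in real time,
\begin{equation}
{\cal L}_\rho=\psi^\dagger\Bigl[i\nabla_0+\frac{\vec\nabla^2}{2m}
+C_{ab}^{\mu\nu}e^a_\mu e^b_\nu+\cdots\Bigr]\psi,\qquad
\Gamma^a_\mu=-\frac12(\phi\times\partial_\mu\phi)^a+\cdots .
\end{equation}
The $C^{\mu\nu}_{ab}$ are matrices in spin and isospin, and the omitted
operators have more derivatives. Let $D$ be the number of derivatives plus pion
fields at a vertex. A self-energy graph is of order $T^{1+\sum(D-1)}$, with a
further $T^2$ for each quartic pion vertex. The vertex $\Gamma_0$ has $D=3$, and
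all other pion vertices have $D\ge4$.

Since $\langle\Gamma_\mu\rangle_T=0$, the self-energy starts at order $T^4$. Its
energy dependence affects the pole only at order $T^8$. Through order $T^6$ the
following graphs occur.

(a) One contact vertex. By (\ref{ee}) these graphs are linear in the Bose factor
$n$ up to $O(T^8)$.

(b) One $\Gamma_0$ and one $C$ vertex. This selects the part of $C$ that is
antisymmetric in $ab$, and hence in $\mu\nu$. That part is a spatial vector, so
the graph vanishes for a meson at rest.

(c) Two $\Gamma$ vertices with at most one power of $1/m$, and the seagull
$\vec\Gamma^2/2m$.

Only the graphs (c) contain two Bose factors, and they involve no unknown
coupling. We write $m^2(T)-m^2=\delta_1+\delta_2$, where the index counts Bose
factors.

The linear term is given by the forward scattering formula \cite{LS},
\begin{equation}
\delta_1=-\int_p{\cal M}(\omega),
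\end{equation}
where ${\cal M}$ is the vacuum $\pi\rho$ amplitude, summed over pions and
averaged over $\rho$ states. Contact vertices contribute an even polynomial in
$\omega$ with no constant term. The rest of ${\cal M}$ is fixed by the elastic
cut.

The $\Gamma$ vertex gives the Weinberg-Tomozawa amplitude \cite{WT}, which up to
a sign is $m(\omega+\omega')\,\vec t_\rho\cdot\vec t_\pi/f_\pi^2$. Its
interference with $C$ drops out of the spin and isospin sums, as in (b). The
angular average of the final pion energy $\omega'$ is $\omega-\omega^2/m$. The
flux and phase space give $1/16\pi(m^2+2m\omega)$, and the isospin factor is 4.
The cross section is therefore
\begin{equation}
\sigma_{\rm el}=\frac{\omega^2}{\pi f_\pi^4}
\left(1-\frac{3\omega}m+\cdots\right).
\end{equation}
The absorptive part $2m\omega\sigma_{\rm el}$ and crossing symmetry determine
${\cal M}$ up to the even polynomial:
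\begin{equation}
{\cal M}=\alpha_2\omega^2+\frac{2im}{\pi f_\pi^4}\omega^3
+\omega^4\left[\alpha_4+\frac{12}{\pi^2f_\pi^4}\ln\frac{-i\omega}m\right]
+O(\omega^5).
\label{M}
\end{equation}
This defines the vacuum threshold parameters $\alpha_2$ and $\alpha_4$. Let
$\ell=\zeta'(-5)/\zeta(-5)$. We need the integrals
\begin{equation}
\int_p\omega^2=\frac{\pi^2T^4}{60},\qquad
\int_p\omega^4=\frac{2\pi^4T^6}{63},\qquad
\int_p\omega^4\ln\omega=\frac{2\pi^4T^6}{63}(\ln2\pi T-\ell),
\end{equation}
where the last one uses the functional equation of $\zeta$. They give
\begin{align}
\delta_1={}&-\frac{\pi^2}{60}\alpha_2T^4-\frac{2\pi^4}{63}\alpha_4T^6
-\frac{im}{2\pi^3f_\pi^4}\int_0^\infty\!d\omega\,\omega^4n\nonumber\\
&-\frac{8\pi^2T^6}{21f_\pi^4}
\left[\ln\frac{2\pi T}m-\ell-\frac{i\pi}2\right].
\label{d1}
\end{align}

For $\delta_2$ we use the thermal part of the pion propagator,
$G(x)=(2/f_\pi^2)\int_p\cos(p\cdot x)$. With $t^at^a=2$, the part of
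$\langle\Gamma_0(x)\Gamma_0(0)\rangle$ that is quadratic in $n$ is
\begin{equation}
W(x)=\dot G^2-G\ddot G .
\end{equation}
For on-shell pions $\partial^\mu\Gamma_\mu=0$. The vertex at which the meson
absorbs a four-momentum $k$ is therefore $\Gamma_0(1-k_0/2m)$. The seagull
equals $W(0)/2m$, because $\theta_{\mu\nu}$ is traceless. In terms of the
Fourier transform $\tilde W$,
\begin{equation}
\delta_2=2m\int\frac{d^4k}{(2\pi)^4}\tilde W(k)
\left[\frac{(1-k_0/2m)^2}{k_0-\vec k^2/2m+i0}+\frac1{2m}\right].
\end{equation}
Expanding the bracket to first order in $1/m$ gives
\begin{equation}
\delta_2=-2im\int_0^\infty\!dt\,W-W(0)+\int_0^\infty\!dt\;t\,\partial_i^2W,
\end{equation}
with all functions taken at $\vec x=0$. There $\partial_iG=0$ and
$\partial_i^2G=\ddot G$, so that
$\partial_i^2W=2\dot G\,G^{(3)}-\ddot G^2-G\,G^{(4)}$. On integrating by parts,
the boundary term cancels $W(0)$ and we are left with
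\begin{equation}
\delta_2=-4im\int_0^\infty\!dt\,\dot G^2-4\int_0^\infty\!dt\;t\,\ddot G^2 .
\end{equation}
At $\vec x=0$ the propagator is
\begin{equation}
G=\frac1{2\pi^2f_\pi^2}\int_0^\infty\!d\omega\,\omega\,n\cos\omega t
=-\frac{T^2}{4f_\pi^2}
\left[\frac1{\sinh^2\pi Tt}-\frac1{(\pi Tt)^2}\right].
\end{equation}
The first integral follows from Parseval's identity, and the second is evaluated
in appendix A. We obtain
\begin{equation}
\delta_2=-\frac{im}{2\pi^3f_\pi^4}\int_0^\infty\!d\omega\,\omega^4n^2
-\frac{8\pi^2T^6}{21f_\pi^4}\left[\frac{37}{84}-\gamma_E+\ell\right].
\label{d2}
\end{equation}

The constant $\ell$ cancels between (\ref{d1}) and (\ref{d2}). Using
$\int d\omega\,\omega^4n(1+n)=4\pi^4T^5/15$, we arrive at
\begin{equation}
\boxed{
\begin{aligned}
m^2(T)={}&m^2-\frac{\pi^2}{60}\alpha_2T^4-\frac{2\pi i}{15}\frac{mT^5}{f_\pi^4}
-\frac{2\pi^4}{63}\alpha_4T^6\\
&+\frac{8\pi^2}{21}\frac{T^6}{f_\pi^4}
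\left[\ln\frac m{2\pi T}+\gamma_E-\frac{37}{84}+\frac{i\pi}2\right]+O(T^7).
\end{aligned}}
\label{pole}
\end{equation}
The $T^5$ term corresponds to a width $2\pi T^5/15f_\pi^4$. This equals the
collision rate $\int d^3p\,(2\pi)^{-3}n(1+n)\sigma_{\rm el}$ of kinetic theory,
as it should. The same power is familiar from pion damping \cite{Goity}. Note
that the $T^4$ shift receives no correction of the form $\alpha_2T^6/f_\pi^2$.

A model enters (\ref{pole}) only through $\alpha_2$ and $\alpha_4$. We now take
the lagrangian studied in Ref.~\cite{Song}, with all couplings arbitrary:
\begin{align}
{\cal L}={}&\frac{f_0^2}4\tr D_\mu UD^\mu U^\dagger
-\frac12\tr(F_L^2+F_R^2)+m_0^2\,\tr(A_L^2+A_R^2)\nonumber\\
&-i\xi\,\tr(D_\mu UD_\nu U^\dagger F_L^{\mu\nu}
+D_\mu U^\dagger D_\nu UF_R^{\mu\nu})
+\sigma\,\tr F_{L\mu\nu}UF_R^{\mu\nu}U^\dagger ,
\label{mym}
\end{align}
where $DU=\partial U-igA_LU+igUA_R$. It is convenient to define
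\begin{equation}
g_{V,A}^2=\frac{g^2}{2(1\mp\sigma)},\qquad
z=\left(1+\frac{g^2f_0^2}{2m_0^2}\right)^{-1},\qquad
y=\frac{1-\sigma-2g\xi}{1+\sigma}.
\end{equation}
Appendix B shows that $m^2=m_0^2/(1-\sigma)$, $f_\pi^2=zf_0^2$ and
\begin{equation}
g_V^2f_\pi^2=(1-z)m^2,\qquad
\kappa\equiv\frac{m^2}{m_a^2}=z\,\frac{1+\sigma}{1-\sigma},\qquad
g_{\rho\pi\pi}=g_V\frac{1-yz\kappa}{2(1-z)} .
\label{rel}
\end{equation}
It also gives the tree amplitude
\begin{equation}
{\cal M}_{\rm tree}=-\frac{16g_{\rho\pi\pi}^2}3\frac{\omega^2}{m^2-4\omega^2}
+\frac{4B}{3f_\pi^2}\frac{\Delta\,\omega^2}{\Delta^2-4m^2\omega^2},
\label{tree}
\end{equation}
where $\Delta=m_a^2-m^2$ and $B=zm^2[2\kappa(1+y)^2+(1+\kappa y)^2]$. At tree
level, therefore,
\begin{equation}
\alpha_2=-\frac{16g_{\rho\pi\pi}^2}{3m^2}+\frac{4B}{3f_\pi^2\Delta},\qquad
\alpha_4=-\frac{64g_{\rho\pi\pi}^2}{3m^4}+\frac{16Bm^2}{3f_\pi^2\Delta^3}.
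\end{equation}
For the choice $\sigma=0$, $2g\xi=1$, $z=1/2$ of Ref.~\cite{Song}, the leading
shift of $m^2$ is $+\pi^2T^4/45f_\pi^2$.

The amplitude (\ref{tree}) vanishes at $\omega=0$, so there is no $T^2$ shift
for any $\sigma$. This can also be seen from the self-energy that Song obtained
for $\sigma\ne0$. Reading the gauge coupling in his expressions as
$\sqrt2g_V$, that of the canonically normalized field, and using (\ref{rel}),
his result is
\begin{gather}
\frac{F(k^2)}\epsilon=(1-z)(m^2-\lambda k^2)+\frac{\eta_2^2k^4}{k^2-m_a^2},\\
\eta_2=\frac{(1-z)(1+\sigma)-2\sigma}{\sqrt{1-\sigma^2}},\qquad
\lambda=(1-z)\frac{1+\sigma}{1-\sigma}
-\frac{2\sigma}{1-\sigma}\,\frac{1-2z}{1-z}.\nonumber
\end{gather}
The mass relation in (\ref{rel}) turns these coefficients into
$\eta_2^2=z(1-\kappa)^2/\kappa$ and $(1-z)\lambda=1-2z+z\kappa$. Comparing the
value of $F$ at $k^2=0$, its residue at $m_a^2$ and its slope at infinity, one
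finds
\begin{equation}
\frac{F(k^2)}{(k^2-m^2)^2}=-\frac\epsilon{k^2-m^2}
+\frac{g_A^2}{g_V^2}\,\frac\epsilon{k^2-m_a^2}.
\end{equation}
There is no double pole at $m^2$, and hence no mass shift. The factor
$g_A^2/g_V^2$ is the one that mixing requires, because the $a_1$ and the $\rho$
couple to their currents in the ratio $g_A/g_V$.

\section{Conclusion}

We have extended the low temperature theorems for vector and axial-vector mesons
to order $T^6$. The correlators are given by (\ref{main}). They are mixtures of
two functions built from vacuum and one-pion matrix elements, and the mixing
coefficient is fixed by a power of the quark condensate. The pole of an isolated
$\rho$-meson is given by (\ref{pole}), in terms of $f_\pi$, $m$ and two
threshold parameters of $\pi\rho$ scattering. To this order the condensate
controls the mixing, while it does not appear in the mass. The massive
Yang-Mills lagrangian respects the leading-order theorem for all couplings.

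These are asymptotic statements in the chiral limit. The expansion of the pole
is useful only at rather low temperature, since the recoil correction to the
elastic width is already $-10\pi^2T/7m$ in relative size. An application to
dilepton spectra would have to include the pion mass and the $\omega$-meson.

\appendix

\section{The gaussian average and the two-pion integral}

In the gaussian average of $\exp(2i\phi^at_r^a)$, the coefficient of
$(-4w)^k/(2k)!$ is the sum over all pairings of $2k$ generators. Write $C=C_r$
and $C'=C-N/2$. From $if^{cab}t^at^b=-(N/2)t^c$ it follows that
\begin{equation}
t^at^bt^a=C't^b,\qquad t^at^bt^ct^at^bt^c=CC'(C-N).
\end{equation}
The sum is $C$ for $k=1$ and $2C^2+CC'$ for $k=2$. For $k=3$ there are 5, 6, 3
and 1 pairings with zero, one, two and three crossings. They give
$5C^3+6C^2C'+3CC'^2+CC'(C-N)$. Hence
\begin{equation}
R_r=1-2Cw+\Bigl(2C^2-\frac{CN}3\Bigr)w^2
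-\Bigl(\frac{4C^3}3-\frac{2C^2N}3+\frac{CN^2}9\Bigr)w^3+O(T^8),
\end{equation}
and the logarithm of this is (\ref{casimir}). The same group theory underlies
non-abelian exponentiation for Wilson lines \cite{NAE}. Casimir scaling at low
loop order is also known for anomalous dimensions in two-dimensional sigma
models \cite{Wegner}.

Next let $s=1/\sinh^2x$. Then
\begin{equation}
4\int_0^\infty\!dt\;t\,\ddot G^2=\frac{\pi^2T^6}{4f_\pi^4}\,I,\qquad
I=\int_0^\infty\!dx\;x\left(s''-\frac6{x^4}\right)^2 .
\end{equation}
We insert $x^\eta$ in this convergent integral and continue each term separately
to $\eta=0$. The pure power gives zero. For the other terms we use
\begin{equation}
\int_0^\infty\!dx\,x^{a-1}s=2^{2-a}\Gamma(a)\zeta(a-1),\qquad
(s^k)''=4k^2s^k+2k(2k+1)s^{k+1}.
\end{equation}
Put $J_k=\int dx\,x^{1+\eta}s^k$ and drop terms of order $\eta$. The first
identity gives $J_1=1/\eta+1-\ln2$. Two partial integrations of the second give
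$4k^2J_k+2k(2k+1)J_{k+1}=c_k$. Here $c_k$ is the constant term in the Laurent
series of $s^k$, namely $c_1=-1/3$, $c_2=11/45$ and $c_3=-191/945$. Thus
\begin{equation}
J_2=-\frac23J_1-\frac1{18},\qquad
J_3=\frac8{15}J_1+\frac{17}{300},\qquad
J_4=-\frac{16}{35}J_1-\frac{5297}{99225}.
\end{equation}
The two remaining terms of $I$ are
\begin{align}
\int dx\,x^{1+\eta}s''^2&=16J_2+48J_3+36J_4
=-\frac{32}{21}J_1-\frac{40}{441},\\
-12\int dx\,x^{\eta-3}s''&=-768\cdot2^{-\eta}\,\Gamma(\eta-2)\zeta(\eta-5)
\nonumber\\
&=\frac{32}{21}\left[\frac1\eta+\frac32-\gamma_E-\ln2+\ell\right],
\end{align}
where we used $\zeta(-5)=-1/252$. The poles cancel, and
\begin{equation}
I=\frac{32}{21}\left[\frac{37}{84}-\gamma_E+\ell\right].
\end{equation}

\section{Forward $\pi\rho$ amplitude from the massive Yang-Mills lagrangian}

In (\ref{mym}) substitute
\begin{equation}
gA_L=u({\cal V}+{\cal A})u^\dagger+iu\partial u^\dagger,\qquad
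gA_R=u^\dagger({\cal V}-{\cal A})u+iu^\dagger\partial u .
\end{equation}
This is a gauge transformation, so the pions remain only in the mass term. In
isovector notation, with $f_V^2=2m_0^2/g^2$,
\begin{align}
{\cal L}={}&-\frac{P_{\mu\nu}^2}{4g_V^2}-\frac{Q_{\mu\nu}^2}{4g_A^2}
+\frac{2\xi}gP^{\mu\nu}\cdot({\cal A}_\mu\times{\cal A}_\nu)\nonumber\\
&+\frac{f_V^2}2\left[({\cal V}-\Gamma)^2+({\cal A}+e)^2\right]
+\frac{f_0^2}2{\cal A}^2 .
\end{align}
Here $P_{\mu\nu}={\cal V}_{\mu\nu}+{\cal A}_\mu\times{\cal A}_\nu$, with
${\cal V}_{\mu\nu}$ the Yang-Mills tensor of ${\cal V}$, and
$Q_{\mu\nu}=(\partial_\mu+{\cal V}_\mu\times){\cal A}_\nu
-(\mu\leftrightarrow\nu)$.

The quadratic part is diagonalized by ${\cal V}=g_V\rho$, ${\cal A}=g_Aa-ze$ and
$\phi=\pi/f_\pi$. One finds $m^2=g_V^2f_V^2$, $m_a^2=g_A^2f_V^2/z$ and
$f_\pi^2=zf_0^2=(1-z)f_V^2$.

The total coefficient of
${\cal V}^{\mu\nu}\cdot({\cal A}_\mu\times{\cal A}_\nu)$ is $-y/2g_A^2$. For an
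on-shell $\rho$, this term and $-f_V^2{\cal V}\cdot\Gamma$ combine into
$g_{\rho\pi\pi}\,\rho^\mu\cdot(\pi\times\partial_\mu\pi)$ with
\begin{equation}
g_{\rho\pi\pi}=\frac{g_V}{2f_\pi^2}
\left(f_V^2-\frac{yz^2m^2}{g_A^2}\right).
\end{equation}
This proves (\ref{rel}). Let $k$ and $v$ be the momentum and a real polarization
vector of the $\rho$, and let $\nu=k\cdot p$. Pion exchange gives
\begin{equation}
{\cal M}_\pi=-\frac{16g_{\rho\pi\pi}^2m^2(v\cdot p)^2}{m^4-4\nu^2}.
\end{equation}

Exchange of a $\rho$ in the $t$ channel and the vertex
$(\rho\times\rho)\cdot(\partial\pi\times\partial\pi)$ are antisymmetric in the
pion flavors, so they drop out of the sum. Since
$\partial_\mu e_\nu-\partial_\nu e_\mu=O(\phi^3)$, the remaining vertices are
\begin{equation}
\frac h{f_\pi}\,a_\nu\cdot\left[-\partial_\mu X^{\mu\nu}
+y\,(\partial^\mu\rho^\nu-\partial^\nu\rho^\mu)\times\partial_\mu\pi\right]
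-\frac{h^2}{4f_\pi^2}X_{\mu\nu}^2 ,
\end{equation}
where $X_{\mu\nu}=\rho_\mu\times\partial_\nu\pi-\rho_\nu\times\partial_\mu\pi$
and $h=zg_V/g_A$, so that $h^2=z\kappa$. In momentum space the $a_1$ couples to
$j=(1+y)\nu\,v-(v\cdot p)(p+yk)$. Its exchange and the contact term give
\begin{align}
{\cal M}_a&=\frac{2h^2}{f_\pi^2}\left[(v\cdot p)^2
-\frac{j^2-[(k+p)\cdot j]^2/m_a^2}{\Delta-2\nu}\right]+(p\to-p)\nonumber\\
&=\frac{4h^2\Delta}{f_\pi^2}\,
\frac{(1+y)^2\nu^2+(1-\kappa y^2)\Delta\,(v\cdot p)^2}{\Delta^2-4\nu^2}.
\end{align}
At rest $\nu=m\omega$, and $(v\cdot p)^2$ averages to $\omega^2/3$. The sum
${\cal M}_\pi+{\cal M}_a$ is then (\ref{tree}).

For $\sigma=\xi=0$, the part of the $T^4$ shift that is most singular as
$m_a\to m$ agrees with the gauged linear sigma model result of
Ref.~\cite{Pisarski}. The less singular terms differ, and we have not traced the
difference. Equations (\ref{main}) and (\ref{pole}) do not depend on this
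appendix.

\end{document}
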